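\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title[Obstructions to Pushing Up]{Bounded Obstructions to Pushing Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}

\newcommand\cF{\mathcal F}
\newcommand\cX{\mathcal X}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Let $G$ be a finite group such that $G/O_p(G)$ is a Chevalley group in
characteristic $p$, and let $S$ be a $p$-subgroup containing $O_p(G)$.
We show that some characteristic subgroup of $S$ is normal in $G$ and
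contains all but a bounded number of the non-central chief factors of $G$ in
$O_p(G)$. The bound depends only on the Lie rank. We also prove a pushing up
theorem for arbitrary finite groups $G$, with a bound depending only on
$|G/O_p(G)|$. An application is a criterion for weak closure.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite group, $p$ a prime, and $S$ a $p$-subgroup of $G$
containing $O_p(G)$. We call $G$ an \emph{obstruction to pushing up $S$} if no
non-trivial characteristic subgroup of $S$ is normal in $G$. If there is such a
subgroup $R$, then in any finite group $X \ge G$ the $p$-local subgroup
$N_X(R)$ contains both $G$ and $N_X(S)$. This is a basic way of showing that a
$p$-local subgroup contains a Sylow subgroup, or that its largest normal
$p$-subgroup is weakly closed. The pushing up problem asks what the
obstructions look like when $G/O_p(G)$ is given.

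We prove that obstructions are always small. Suppose first that $G/O_p(G)$ is
a Chevalley group of rank $r$ over a field $\mathbb F_q$ of characteristic $p$.
Our main result implies that an obstruction has at most $f(r)$ non-central
chief factors in $O_p(G)$, and that the product of their orders is at most
$q^{f(r)}$ (Theorem \ref{t:lie}). Here $f(r)$ does not depend on $p$, $q$ or
$S$. It must depend on $r$ (Example \ref{ex:rank}).

For an arbitrary finite group $G$ with Sylow $p$-subgroup $S$, we show that
either $Z(S)$ lies in a characteristic subgroup of $S$ which is normal in $G$,
or $G$ has a normal subgroup which does not normalize $S$ and whose order is
bounded in terms of $|G/O_p(G)|$. The same holds for several groups sharing a
Sylow subgroup (Theorem \ref{t:general}). In this generality the total number
of non-central chief factors cannot be bounded (Example \ref{ex:product}).

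For $G/O_p(G) \cong \SL_2(q)$ and $S$ a Sylow subgroup, the obstructions were
determined by Baumann \cite{Baumann} and Niles \cite{Niles}; see also
\cite{GN}, \cite{Stellmacher} and \cite[\S 6]{Henke}. Groups of rank two are
treated in \cite{Campbell}, \cite{Meier} and \cite{MS}, minimal parabolic
groups in \cite{Asch} and \cite{BHS}, and a version of the problem for point
stabilizers in \cite{Parm}. These papers give much more precise conclusions
than ours, under restrictions on $G/O_p(G)$ or on its action. We do not list the
obstructions, and we make no attempt to obtain good constants.

In such investigations the chief factors near the bottom of $O_p(G)$ turn out
to be failure of factorization modules or 2F-modules, cf.\ \cite{AS},
\cite{GM}. Guralnick and R\"ohrle \cite{GR} showed that, apart from very small
fields, the weakly closed unipotent subgroups of a finite split Chevalley group
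are the unipotent radicals of the parabolic subgroups. They used the
corresponding result for algebraic groups to explain why 2F-modules are rare.
Results of that kind restrict one chief factor at a time. Theorem \ref{t:lie}
restricts all of them together, and it applies in particular when $S/O_p(G)$ is
a unipotent radical. It also gives an analogue, in an arbitrary finite group,
of the weak closure of unipotent radicals (Corollary \ref{c:weak}).

We use the coset graph and the critical distance of the amalgam method, as in
\cite{Gold} and \cite{Stellmacher}. The valency of the graph depends on
$\Aut(S)$, so it is not bounded. If the critical distance is large, then near
a suitable point of the graph we find, at every point, a commutator subgroup
which lies close to the center of the $p$-group at that point. All of these
subgroups come from a boundedly small part of the graph, and so they can be
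moved away from the center simultaneously. This is the desired contradiction.
The argument uses neither the classification of the finite simple groups nor
any list of small modules.

\smallskip

By a \emph{Chevalley group} of rank $r$ over $\mathbb F_q$ we mean a
quasisimple quotient of a finite simply connected group of Lie type in
characteristic $p$. Twisted groups, including the Suzuki and Ree groups, are
allowed. The parameter $q$ is as in \cite[Ch.\ 5]{KL}, and $r$ is the rank of
the ambient simple algebraic group.

Logarithms are to the base $p$ unless another base is shown. We write
$x^g = g^{-1}xg$ and $[x,g] = x^{-1}x^g$. If $X$ is a finite subgroup of a
group $\Gamma$ and $x$ is any element of $\Gamma$, we put
\[ \rk_X(x) = \log |X : C_X(x)|. \]
This number increases with $X$, and $\rk_X(y) \le \sum_l \rk_X(x_l)$ whenever
$y \in \gen{x_1, \dots, x_m}$. We use Dietzmann's Lemma in the following form:
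a group generated by a conjugation invariant set of at most $m$ elements, each
of order at most $m$, has order bounded in terms of $m$. For background on
finite groups, including coprime action, see \cite{KS}.

\section{Systems of Overgroups}
\label{sec:systems}

We begin with the two known facts about Chevalley groups that we need.

\begin{rem}
\label{r:facts}
Let $\bar G$ be a Chevalley group of rank $r$ over $\mathbb F_{p^u}$.

(1) Let $V$ be a non-trivial irreducible $\mathbb F_p\bar G$-module, let
$K = \End_{\bar G}(V)$ have order $p^e$, and put $m = \dim_K V \ge 2$. Then
$m \ge 2^{u/e}$, by \cite[Prop.\ 5.4.6, Rem.\ 5.4.7]{KL}. Hence
\[ \log |V| = me \ge um/\log_2 m \ge u. \]

(2) The simple group $\bar G/Z(\bar G)$ is generated by two elements
\cite{Steinberg}. Its diameter with respect to any non-trivial conjugacy class
and its inverse is bounded in terms of $r$, by \cite{LL}. So there is a number
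$n$, depending only on $r$, such that $\bar G$ is generated by $n$ conjugates
of any non-central element.
\end{rem}

Let $n$ and $u$ be positive integers. A \emph{system} with parameters $(n,u)$
consists of a group $\Gamma$ generated by a subgroup $H$ and by finite
subgroups $G_i$ ($i \in I$, $1 \le |I| \le n$), a normal $p$-subgroup $S$ of
$H$ contained in every $G_i$, and normal subgroups $L_i = O^p(L_i)$ of $G_i$.
Writing $O_i = O_p(G_i)$ and $Q_i = S \cap O_i$, we require the following for
each $i$.
\begin{itemize}
\item[(S1)] $O_i \le H$, $G_i = (G_i \cap H)L_i$, the subgroup $Q_i$ is normal
in $G_i$, and $1 < |S:Q_i| \le p^{nu}$.
\item[(S2)] For each $x \in S \setminus Q_i$ there are $n$ conjugates of $x$ in
$G_i$ which generate a subgroup $E$ with $L_i \le EO_i$.
\item[(S3)] There are $n$ $p'$-elements of $L_i$ which generate a subgroup
$F_i$ with $L_i \le F_iO_i$.
\item[(S4)] Each chief factor of $G_i$ in $Q_i$ which is not centralized by
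$L_i$ has order at least $p^u$.
\end{itemize}
The chief factors in (S4) are called \emph{active}. Two kinds of system will
occur. A system is of \emph{bounded type} if $u = 1$ and $|G_i:O_i| \le n$ for
all $i$; note that then $p \le n$. It is of \emph{Lie type} if $I = \{1\}$,
$O_1 \le S$, $L_1 = O^p(G_1)$, and $G_1/O_1$ is a Chevalley group over
$\mathbb F_{p^u}$.

Put $Q = \bigcap_i Q_i$. The \emph{core} of the system is
$R = \bigcap_{w \in \Gamma} S^w \le Q$, and the system is \emph{faithful} if
$R = 1$. Factoring out $R$ gives a faithful system with the same parameters,
and preserves the type.

For $w \in \Gamma$ let $|w|$ be the least $m$ such that
$w \in Hg_1Hg_2 \cdots g_mH$ with all $g_l \in \bigcup_i G_i$. A \emph{point}
is a coset $Hw$. The formula $d(Hv,Hw) = |vw^{-1}|$ defines the distance in a
connected graph on the points, on which $\Gamma$ acts transitively. An
\emph{invariant subgroup} is a subgroup $X$ of $S$ normalized by $H$. For such
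$X$, a point $\alpha = Hw$ and $m \ge 0$ put
\[ X(\alpha) = X^w, \qquad X^{(m)} = \gen{X^v : |v| \le m}. \]
If $X \le Q$, then $X^{(1)}$ is again an invariant subgroup. Let $\partial(X)$
be the maximum of $\log|X : X \cap X^v|$ over $|v| \le 1$. Then
$\partial(S) \le nu$, and by following a path we obtain
\begin{equation}
\label{e:index}
\log|X(\alpha) : X(\alpha) \cap X(\beta)| \le d(\alpha,\beta)\,\partial(X).
\end{equation}

An \emph{overgroup at $\alpha$} is a group $G = G_i^w$ together with a choice
of $i \in I$ and $w \in \alpha$. We put $Q_G = Q_i^w$. An element $x$
\emph{leaves at $\alpha$ through $G$} if $x \in S(\alpha) \setminus Q_G$. If
$\beta$ is adjacent to $\alpha$, then there is an overgroup $G$ at $\alpha$
with $Q_G \le S(\beta)$; we say that $G$ \emph{belongs to the edge}
$(\alpha,\beta)$. Given a path from $\alpha$ to $\gamma$, choose an overgroup
belonging to each of its edges. Then every element of
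$S(\alpha) \setminus S(\gamma)$ leaves through one of these overgroups.

For a normal subgroup $N$ of $G_i$ in $Q_i$, let $\eta_i(N)$ be the sum of
$\log|V|$ over the active factors $V$ in a $G_i$-chief series of $N$. For an
invariant subgroup $X$ put
\[ \eta(X) = \sum_{i \in I} \eta_i\Bigl(\bigcap_{g \in G_i} X^g\Bigr). \]
This increases with $X$, and $\eta(S) = \sum_i \eta_i(Q_i)$.

\begin{lemma}
\label{l:growth}
Let $X \le Q$ be an invariant subgroup. Then
\[ \partial(X) \le n\bigl(\eta(X^{(1)}) - \eta(X)\bigr). \]
If the system is faithful and $X \ne 1$, then $\eta(X^{(1)}) \ge \eta(X) + u$.
\end{lemma}

\begin{proof}
Fix $i$. Let $X'$ and $X''$ be the largest normal subgroups of $G_i$ in $X$ and
in $X^{(1)}$. Then $X' \le X \le X''$. Put
$\delta_i = \eta_i(X'') - \eta_i(X')$, so that
$\sum_i \delta_i = \eta(X^{(1)}) - \eta(X)$. By coprime action, the centralizer
in $X''/X'$ of a $p'$-element of $L_i$ has index at most $p^{\delta_i}$. So the
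subgroup $X_0 = \{x \in X : [x,F_i] \le X'\}$ has index at most $p^{n\delta_i}$
in $X$. It is normalized by $F_i$, and $G_i = (G_i \cap H)F_i$ by (S1) and
(S3). Hence $X_0$ lies in every $G_i$-conjugate of $X$, and so
$|X:X'| \le p^{n\delta_i}$. This gives the first assertion. If every $\delta_i$
is zero, then $X$ is normal in $\Gamma$. Otherwise some $\delta_i$ is at least
$u$, by (S4).
\end{proof}

\begin{lemma}
\label{l:exit}
Suppose that the system is faithful, and let $X \ne 1$ be an invariant
subgroup. Then there is a least $m$ with $X^{(m)} \nleq Q$. It satisfies
$X^{(m)} \le S$ and $m \le \eta(S)/u$. In particular, if $1 \ne x \in S$, then
$x^w \in S \setminus Q$ for some $w$ with $|w| \le \eta(S)/u$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:growth} to $X, X^{(1)}, \dots$ for as long as these groups
lie in $Q$. For the last statement take $X = \gen{x^H}$.
\end{proof}

\begin{lemma}
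\label{l:local}
Let $x \in S \setminus Q_i$.
\begin{enumerate}
\item If $N \le Q_i$ is normal in $G_i$, then $\eta_i(N) \le n \rk_N(x)$.
\item $[O_i, L_i] \le Q_i$.
\item If $T \le S$ and $S \cap L_i \nleq T$, then some element of
$S \setminus T$ lies in a subgroup generated by $2n$ conjugates of $x$ in $G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $E$ as in (S2). Since $O_i$ centralizes every chief factor, $C_V(E) = 1$
for every active factor $V$. So
$\eta_i(N) \le \log|N : C_N(E)| \le n\rk_N(x)$.

The groups $S$ and $O_i$ normalize each other. Thus $S$, and hence every
$G_i$-conjugate of $S$, centralizes $O_i/Q_i$. In particular
$[E,O_i] \le Q_i$. Now $E[E,O_i]$ is normal of $p$-power index in $EO_i$, so it
contains $L_i$. This gives (2), and also
$S \cap L_i \le (S \cap E)[E,O_i]$. So in (3), either an element of $S \cap E$
or a commutator $y^{-1}y^g$ with $y \in E$ and $g \in O_i$ lies in
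$S \setminus T$.
\end{proof}

We say that $y$ is \emph{$k$-derived} from $x$ if
$y \in \gen{x^{w_1}, \dots, x^{w_k}}$ with all $|w_l| \le k$. The system is
\emph{$k$-connected} if, for all $i,j \in I$ and all $x \in S \setminus Q_i$,
some element of $S \setminus Q_j$ is $k$-derived from $x$. A system with
$|I| = 1$ is $1$-connected.

\begin{lemma}
\label{l:eta}
Suppose that the system is $k$-connected. If $x \in S \setminus Q$ and $X$ is
an invariant subgroup, then
\[ \eta(X) \le n^2k \max_{|w| \le k} \rk_{X^w}(x). \]
\end{lemma}

\begin{proof}
For each $j \in I$ apply Lemma \ref{l:local}(1) to an element of
$S \setminus Q_j$ which is $k$-derived from $x$, and use
$\rk_X(x^w) = \rk_{X^{w^{-1}}}(x)$.
\end{proof}

\section{The Critical Distance}
\label{sec:critical}

In this section we fix a faithful $k$-connected system with parameters $(n,u)$.
The word \emph{bounded} and the notation $O(\cdot)$ refer to bounds depending
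only on $n$ and $k$. Put
\[ Z = \Omega_1(Z(S)), \qquad V_j = Z^{(j)}, \qquad C_j = C_S(V_j). \]
The \emph{critical distance} is the least integer $a$ with $V_a \nleq Q$. For
$j \le a$ the groups $V_j$ and $C_j$ are invariant, and
$V_j(\alpha) = \gen{Z(\gamma) : d(\alpha,\gamma) \le j}$. Since $V_a \le S$,
\begin{equation}
\label{e:commute}
[V_j(\alpha), V_h(\beta)] = 1 \quad \text{if } j + h + d(\alpha,\beta) \le a.
\end{equation}
Fix $w_0$ with $|w_0| = a$ and an element $x_0 \in Z^{w_0} \setminus Q$. As
$x_0$ centralizes $S^{w_0}$, Lemmas \ref{l:growth} and \ref{l:eta} together
with \eqref{e:index} give
\begin{equation}
\label{e:linear}
\eta(V_j) \ge ju \quad (j \le a), \qquad \eta(S) \le n^3k(a+k)u.
\end{equation}
We want to bound $a$, so we assume throughout that $a$ is large in terms of $n$
and $k$.

For an overgroup $G$ at $\gamma$ put $Z_G = \gen{Z(\gamma)^G}$. This is an
elementary abelian subgroup of $V_1(\gamma) \cap Z(Q_G)$. Since the system is
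faithful, some $L_i$ does not centralize $Z$, and then $Z_{G_i}$ contains an
active chief factor.

\begin{lemma}
\label{l:rank}
Suppose that $x$ leaves at $\gamma$.
\begin{enumerate}
\item $\rk_{V_{m+k}(\gamma)}(x) \ge mu/(n^2k)$ for $0 \le m \le a-k$.
\item There is an overgroup $G$, at a point within distance $k$ of $\gamma$,
such that $\rk_{Z_G}(x) \ge u/(nk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating, $\gamma = H$ and $x \in S \setminus Q$. Part (1) follows
from \eqref{e:linear} and Lemma \ref{l:eta} with $X = V_m$. For (2), choose $i$
such that $Z_{G_i}$ contains an active factor, and let $y \in S \setminus Q_i$
be $k$-derived from $x$. Then $\rk_{Z_{G_i}}(y) \ge u/n$ by Lemma
\ref{l:local}(1). So $\rk_{Z_{G_i}}(x^w) \ge u/(nk)$ for some $w$ with
$|w| \le k$. Take $G = G_i^{w^{-1}}$.
\end{proof}

Let $k < j \le a$. By Lemma \ref{l:rank}(1) with $m = 1$, no element of
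$C_j(\alpha)$ leaves at a point within distance $j-k-1$ of $\alpha$. Therefore
\begin{equation}
\label{e:deep}
C_j \le Q, \qquad C_j(\alpha) \le S(\gamma) \ \text{ if } d(\alpha,\gamma) \le j-k.
\end{equation}
On the other hand, an element of $S(\alpha) \setminus C_j(\alpha)$ lies outside
$S(\gamma)$ for some $\gamma$ with $d(\alpha,\gamma) \le j$. So it leaves at a
point at distance less than $j$ from $\alpha$. This last remark holds for all
$j \le a$.

\begin{lemma}
\label{l:slope}
Put $\lambda = n^3k(k+1) + k + 1$. Let $m \ge 1$, $k < j \le a-m$ and
$\lambda m \le h \le a$. If $V_h(\beta) \le C_j(\alpha)$ and
$V_{j+m}(\alpha) \le S(\beta)$, then
$V_{j+m}(\alpha) \le C_{h-\lambda m}(\beta)$.
\end{lemma}

\begin{proof}
Let $v \in Z(\gamma)$ with $d(\alpha,\gamma) \le j+m$. By \eqref{e:deep} we
have $V_h(\beta) \le S(\gamma')$ for some $\gamma'$ within distance $m+k$ of
$\gamma$. Since $v$ centralizes $S(\gamma)$, it follows that
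$\rk_{V_h(\beta)}(v) \le nu(m+k)$.

Suppose that $v \notin C_{h-\lambda m}(\beta)$. Then $v$ leaves at a point
$\delta$ with $d(\beta,\delta) < h - \lambda m$. As
$V_{\lambda m}(\delta) \le V_h(\beta)$, Lemma \ref{l:rank}(1) gives
$\rk_{V_h(\beta)}(v) \ge (\lambda m - k)u/(n^2k)$. By the choice of $\lambda$,
these two inequalities are incompatible.
\end{proof}

We measure closeness to the center by means of the subgroups generated by small
conjugacy classes (compare \cite{Isaacs}). For real $s \ge 0$ put
\[ M_s = \gen{x \in S : \rk_S(x) \le su}. \]
This is an invariant subgroup. Let $\varepsilon_0 = 1/(2n^2k)$. For
$x \in S \setminus Q$, Lemma \ref{l:eta} gives
$au \le \eta(S) \le n^2k(\rk_S(x) + nku)$. As $a$ is large, it follows that
$M_{\varepsilon_0 a} \le Q$. Moreover, if $x \in Q_i$ and $g \in G_i$, then
$\rk_S(x^g) \le nu + \rk_{Q_i}(x^g) \le nu + \rk_S(x)$. Hence
\begin{equation}
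\label{e:lipschitz}
M_s^{(l)} \le M_{s+nl} \quad \text{if } s + nl \le \varepsilon_0 a.
\end{equation}

\begin{lemma}
\label{l:commutator}
Let $m \ge 1$ and $0 < \varepsilon \le \varepsilon_0$. If $a$ is large enough
in terms of $n$, $k$, $m$ and $\varepsilon$, then
$[V_{h+m}, C_h] \le M_{\varepsilon a}$ for $a/10 \le h \le a-m$.
\end{lemma}

\begin{proof}
For $k < j < a$ put $D_j = \partial(V_j) + \partial(C_j)$. We have
$V_j^{(1)} = V_{j+1}$, and $C_j^{(1)} \le C_{j-1}$ because $C_j \le Q$. So
Lemma \ref{l:growth} and \eqref{e:linear} give
\begin{equation}
\label{e:sum}
\sum_{k<j<a} D_j \le 2n\,\eta(S) = O(au).
\end{equation}
Hence there is $j > k$ with $h - \varepsilon a/(10n) \le j \le h$ and
$D_j = O(u/\varepsilon)$.

Let $|w| \le m$. For $v \in V_j^w$ and $x \in C_j$, the commutator
$[v,x] \in S$ depends only on the cosets $(V_j \cap V_j^w)v$ and
$(C_j \cap C_j^w)x$. By \eqref{e:index} there are at most $p^{mD_j}$ such
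commutators. They are permuted by $S \cap S^w$, which has index at most
$p^{mnu}$ in $S$. So they lie in $M_s$, where $s = m(D_j/u + n)$. The groups
$V_j^w$ generate $V_{j+m}$, and $M_s$ is normal in $S$. Thus
$[V_{j+m}, C_j] \le M_s$.

Put $l = h-j$. For large $a$ we have $s + nl \le \varepsilon a$. If
$|w| \le l$, then $C_h \le C_j^w$ by \eqref{e:deep}. So
$[V_{j+m}^w, C_h] \le M_s^w \le M_{\varepsilon a}$ by \eqref{e:lipschitz}. The
groups $V_{j+m}^w$ generate $V_{h+m}$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{l:escape}
For $1 \le s \le \varepsilon_0 a/2$ we have $\eta(M_s) = O(su)$. There is a
bounded $\kappa \ge 1$ such that, for all such $s$,
\[ \bigcap_{|w| \le \kappa s} M_s^w = 1. \]
\end{lemma}

\begin{proof}
Put $M = M_{s+nk}$, so that $M_s^{(k)} \le M$. Let $m$ be least with
$M^{(m)} \nleq Q$. Then there are $x \in S$ and $w$ with
$\rk_S(x) \le (s+nk)u$, $|w| \le m$ and $x^w \in S \setminus Q$. Since
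$M^{w^{-1}} \le M^{(m)} \le S$, we have $\rk_M(x^w) \le \rk_S(x)$. Lemma
\ref{l:eta}, applied to $x^w$, now gives $\eta(M_s) \le n^2k(s+nk)u$.

The invariant subgroups $X_l = \bigcap_{|w| \le l} M_s^w$ lie in $Q$ and
satisfy $X_{l+1}^{(1)} \le X_l$. If $X_l \ne 1$, then $\eta(M_s) \ge lu$ by
Lemma \ref{l:growth}. This proves the second assertion.
\end{proof}

Call a sequence $A_0, \dots, A_e$ of non-trivial subgroups \emph{irredundant}
if $A_l \nleq \gen{A_{l+1}, \dots, A_e}$ for each $l < e$. The \emph{height} of
a family of non-trivial subgroups is the largest number of terms in an
irredundant sequence of its members. Subsequences of irredundant sequences are
irredundant, so the height of a union of families is at most the sum of their
heights. The next lemma plays the role of Neumann's separation lemma for
permutation groups \cite{Neumann}.

\begin{lemma}
\label{l:separate}
Put $\theta = 1 + n\kappa$. Let $\cF$ be a family of non-trivial subgroups of
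$\Gamma$ of height at most $e$, and let $s \ge 1$ with
$\theta^e s \le \varepsilon_0 a/2$. For each point $\beta$ there is a point
$\beta'$ with $d(\beta,\beta') \le \theta^e s$ such that $M_s(\beta')$ contains
no member of $\cF$.
\end{lemma}

\begin{proof}
Suppose not. Put $s_l = \theta^{e-l}s$ and $\beta_0 = \beta$. Given $\beta_l$,
choose $A_l \in \cF$ with $A_l \le M_s(\beta_l)$. If $l < e$, use Lemma
\ref{l:escape} to choose $\beta_{l+1}$ with
\[ d(\beta_l,\beta_{l+1}) \le \kappa s_{l+1}, \qquad
A_l \nleq M_{s_{l+1}}(\beta_{l+1}). \]
All these points lie within distance $\kappa(s_1 + \dots + s_e) \le \theta^e s$
of $\beta$, so the choices are possible. By \eqref{e:lipschitz} we have
$M_{s_{l+1}}(\beta_{l+1}) \le M_{s_l}(\beta_l)$. Hence
$M_{s_{l+1}}(\beta_{l+1})$ contains $A_{l+1}, \dots, A_e$, but not $A_l$. So
$A_0, \dots, A_e$ is irredundant, a contradiction.
\end{proof}

The following lemma is what makes our bounds independent of the field.

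\begin{lemma}
\label{l:height}
Suppose that the system is of Lie type. Then $Z_{G_1}$ contains a normal
subgroup $N$ of $G_1$ such that the groups $[N,x]$, for $x \in S \setminus Q$,
are non-trivial and form a family of bounded height.
\end{lemma}

\begin{proof}
Put $\bar G = G_1/Q$, and let $N$ be minimal among the
$\mathbb F_p\bar G$-submodules of $Z_{G_1}$ on which $\bar G$ acts
non-trivially. Then $N_0 = C_N(\bar G)$ is the unique maximal submodule of $N$.
As $\bar G$ is perfect, $V = N/N_0$ is active. So $[N,x] \ne 1$ for
$x \in S \setminus Q$, by Lemma \ref{l:local}(1). Since
$N \le V_1 \le M_n$, Lemma \ref{l:escape} gives $\log|V| = O(u)$. Let
$K = \End_{\bar G}(V)$. By Remark \ref{r:facts}(1), $\dim_K V$ is bounded.

Let $P$ be the projective cover of the $K\bar G$-module $V$, and let $P_0$ be
its unique maximal submodule. As $P$ is also projective over
$\mathbb F_p\bar G$, the map $P \to V$ lifts to an
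$\mathbb F_p\bar G$-homomorphism $P \to N$. This is surjective and maps $P_0$
into $N_0$. So it induces a surjection $\pi$ from the $K\bar G$-module
$\widehat N = P/[P_0,\bar G]$ onto $N$.

By (S3), $\bar G$ is generated by $n$ elements $y_l$. Thus
$\widehat N = [\widehat N,\bar G] = \sum_l [\widehat N,y_l]$, and each summand
is a $K$-linear image of $V$. Hence $\dim_K \widehat N \le n\dim_K V$. Each
$[N,x]$ is the image under $\pi$ of the $K$-subspace $[\widehat N,x]$. So the
height of the family is at most $\dim_K \widehat N$.
\end{proof}

\begin{prop}
\label{p:main}
In a faithful $k$-connected system of bounded type or of Lie type, the critical
distance is bounded in terms of $n$ and $k$, and $\eta(S) = O(u)$.
\end{prop}

\begin{proof}
By \eqref{e:linear} it is enough to bound $a$. Suppose that $a$ is large, and
put $\nu = \lfloor a/20 \rfloor$. On a geodesic from the point $H$ to $Hw_0$,
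let $\alpha$ and $\beta$ be the points at distances $4\nu$ and $10\nu$ from
$H$.

\smallskip
\emph{Step 1: Choice of a layer at $\alpha$.}
By \eqref{e:sum} there is $j$ with $7\nu \le j < 8\nu$ and
$\partial(V_j) = O(u)$. The group $V_j(\alpha)$ is abelian, by
\eqref{e:commute}. Put $Y = V_j(\alpha) \cap V_j(\beta)$. Then
$\log|V_j(\alpha):Y| = O(\nu u)$ by \eqref{e:index}. Also
\[ \sum_{5\nu \le t < 6\nu} \log|V_{t+k}(\alpha)Y : V_{t-\lambda}(\alpha)Y|
\le (k+\lambda)\log|V_j(\alpha):Y|. \]
So we may fix $t$ with $5\nu \le t < 6\nu$ and
\begin{equation}
\label{e:window}
\log|V_{t+k}(\alpha)Y : V_{t-\lambda}(\alpha)Y| = O(u).
\end{equation}
Let $\cX$ be the set of elements of
$C_{t-\lambda}(\alpha) \setminus C_t(\alpha)$ which centralize $Y$.

\smallskip
\emph{Step 2: There is a family $\cF$ of non-trivial subgroups, of bounded
height, such that $[V_{t+k}(\alpha),x]$ contains a member of $\cF$ for each
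$x \in \cX$.}

Each $x \in \cX$ leaves at a point at distance less than $t$ from $\alpha$. By
Lemma \ref{l:rank}(2) there is an overgroup $G$ at a point $\gamma$ with
\[ d(\alpha,\gamma) < t+k, \qquad \rk_{Z_G}(x) \ge u/(nk). \]
In particular $Z_G \le V_{t+k}(\alpha)$. We build a list of such pairs
$(\gamma,G)$, starting with the empty list. Let $Y^*$ be the product of
$V_{t-\lambda}(\alpha)Y$ and the groups $Z_G$ listed so far. If some
$x \in \cX$ centralizes $Y^*$, add a pair attached to $x$. Since
$Z_G \cap Y^* \le C_{Z_G}(x)$, this increases $\log|Y^*|$ by at least $u/(nk)$.
By \eqref{e:window} the process stops after a bounded number of steps. We
obtain a bounded list such that each $x \in \cX$ fails to centralize one of the
listed groups $Z_G$.

For each listed pair $(\gamma,G)$ fix a geodesic from $\alpha$ to $\gamma$, and
on it a point $\gamma'$ with $d(\alpha,\gamma') \le t-\lambda-k$ and
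$d(\gamma',\gamma) \le \lambda+2k$. By \eqref{e:deep} we have
$\cX \subseteq S(\gamma')$.

Suppose that the system is of bounded type. For $x \in \cX$ the group $[Z_G,x]$
depends only on the coset $(S(\gamma') \cap Q_G)x$. The number of these cosets
is at most $p^{n(\lambda+2k+1)}$, which is bounded. So the non-trivial groups
$[Z_G,x]$, with $G$ listed and $x \in \cX$, form a family $\cF$ of bounded
size.

Suppose that the system is of Lie type. For each listed pair, take $G$ together
with an overgroup belonging to each edge of the geodesic from $\gamma'$ to
$\gamma$. This gives a bounded number of overgroups $G_1^w$, all at points at
distance less than $t+k$ from $\alpha$. If $x \in \cX$ does not centralize
$Z_G$, then $x \in S(\gamma') \setminus Q_G$. So $x$ leaves through one of these
overgroups, that is, $x \in (S \setminus Q)^w$ for one of these $w$. Take $N$
as in Lemma \ref{l:height}, and note that $N^w \le V_{t+k}(\alpha)$. Let $\cF$
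consist of the groups $[N,y]^w$, for these $w$ and for $y \in S \setminus Q$.
It is a union of a bounded number of families of bounded height, and it has the
required property.

\smallskip
\emph{Step 3: Moving the point $\beta$.}
Let $e$ be a bound for the height of $\cF$ depending only on $n$ and $k$, and
put $\varepsilon = \theta^{-e}\min(1/40,\varepsilon_0/2)$. By Lemma
\ref{l:separate} there is a point $\beta'$ with $d(\beta,\beta') \le \nu$ such
that $M_{\varepsilon a}(\beta')$ contains no member of $\cF$. Note that
$d(\alpha,\beta') \le 7\nu$, and so $V_{t+k}(\alpha) \le S(\beta')$.

The element $x_0$ lies in $V_{a-9\nu}(\beta')$. By Lemma \ref{l:rank}(1) it
does not centralize $V_{k+1}$, which is contained in $V_t(\alpha)$. Let $h$ be
maximal such that $V_h(\beta')$ centralizes $V_t(\alpha)$. Then
$h < a - 9\nu$, while $h \ge a - 13\nu \ge 7\nu$ by \eqref{e:commute}. Hence
\[ V_{h+1}(\beta') \le V_{a-8\nu}(\beta) \le V_{a-2\nu}(\alpha) \le S(\alpha). \]
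As $Y \le V_j(\beta)$ and $j < 8\nu$, the group $V_{h+1}(\beta')$ centralizes
$Y$, again by \eqref{e:commute}.

Now $V_t(\alpha) \le C_h(\beta')$ and $V_h(\beta') \le C_t(\alpha)$. We apply
Lemma \ref{l:slope} in both directions, with $m = 1$ and with $m = k$, and
obtain
\[ V_{h+1}(\beta') \le C_{t-\lambda}(\alpha), \qquad
V_{t+k}(\alpha) \le C_{h-\lambda k}(\beta'). \]
By the first inclusion and the maximality of $h$, there is an element
$x \in V_{h+1}(\beta') \cap \cX$. By the second inclusion and Lemma
\ref{l:commutator} with $m = \lambda k+1$, we have
\[ [V_{t+k}(\alpha),x] \le [C_{h-\lambda k}(\beta'), V_{h+1}(\beta')]
\le M_{\varepsilon a}(\beta'). \]
The group on the left contains a member of $\cF$, by Step 2. This contradicts
the choice of $\beta'$.
\end{proof}

\section{Pushing Up in Chevalley Groups}
\label{sec:chevalley}

We can now prove our main result.

\begin{thm}
\label{t:lie}
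For each $r$ there is a number $f(r)$ with the following property. Let $p$ be a
prime, and let $G$ be a finite group such that $G/O_p(G)$ is a Chevalley group
of rank $r$ over a field $\mathbb F_q$ of characteristic $p$. Let $S$ be any
$p$-subgroup of $G$ containing $O_p(G)$. Then $S$ has a characteristic subgroup
$R$, normal in $G$, such that the product of the orders of the non-central
chief factors of $G$ in $O_p(G)/R$ is at most $q^{f(r)}$. In particular, there
are at most $f(r)$ of these factors.
\end{thm}

\begin{proof}
If $S = O_p(G)$, take $R = S$. Otherwise let $H = S \rtimes \Aut(S)$, and let
$\Gamma$ be the free product of $H$ and $G_1 = G$ amalgamated over $S$. Put
$L_1 = O^p(G)$ and write $q = p^u$. Then $G = L_1O_p(G)$, so the active chief
factors are exactly the non-central ones in $O_p(G)$. The index $|S:O_p(G)|$ is
at most $q^l$, where $l$ is the number of positive roots. So (S1) holds with
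$n$ depending only on $r$. After increasing $n$, Remark \ref{r:facts}(2) gives
(S2) and (S3). Remark \ref{r:facts}(1) gives (S4). Thus we have a
$1$-connected system of Lie type.

Its core $R$ is characteristic in $S$ and normal in $G$. Proposition
\ref{p:main}, applied modulo $R$, gives the bound $q^{f(r)}$. The last
statement follows from (S4).
\end{proof}

The unipotent radical of a parabolic subgroup is weakly closed in a Sylow
$p$-subgroup, see \cite[\S\S 2, 3]{GR}. Theorem \ref{t:lie} gives a result of
the same kind with no assumption on the ambient group. The two conditions on
$M$ below hold, for instance, if $G$ is a maximal $p$-local subgroup.

\begin{cor}
\label{c:weak}
Let $G$ be a subgroup of a finite group $X$, and put $Q = O_p(G)$ and
$M = N_X(Q)$. Assume that $|M:G|$ is prime to $p$, and that $M$ contains every
$p$-local subgroup of $X$ which contains $G$. Suppose that $G/Q$ is a Chevalley
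group of rank $r$ in characteristic $p$, and that $G$ has more than $f(r)$
non-central chief factors in $Q$. Then $M$ contains a Sylow $p$-subgroup of
$X$, and $Q$ is weakly closed in it with respect to $X$.
\end{cor}

\begin{proof}
Let $T$ be a $p$-subgroup of $M$ containing $Q$. We claim that $N_X(T) \le M$.
After conjugating in $M$ we may assume that $T \le G$. By Theorem \ref{t:lie},
$T$ has a characteristic subgroup $R \ne 1$ which is normal in $G$. So
$N_X(T) \le N_X(R) \le M$.

Let $S$ be any Sylow $p$-subgroup of $X$ containing $Q$. The claim gives
$N_S(S \cap M) = S \cap M$, and hence $S \le M$. If $Q^g \le S$, then the same
argument shows that $S^{g^{-1}} \le M$. So $S^{g^{-1}} = S^m$ for some
$m \in M$. Then $mg \in N_X(S) \le M$, and therefore $Q^g = Q$.
\end{proof}

The bound in Theorem \ref{t:lie} has to grow with the rank, even when
$S/O_p(G)$ is the unipotent radical of a parabolic subgroup.

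\begin{ex}
\label{ex:rank}
Let $q \ge 4$, and let $G \le \SL_{2r+1}(q)$ consist of the block matrices
$\left(\begin{smallmatrix} A & B \\ 0 & 1 \end{smallmatrix}\right)$ with
$A \in \SL_{r+1}(q)$. Then $Q = O_p(G)$ is a direct sum of $r$ natural modules
for $G/Q$. Let $S$ be the group of block upper unitriangular matrices with
diagonal blocks of sizes $r$, $1$, $r$. The inverse transpose map, followed by
reversal of the basis, induces an automorphism $\sigma$ of $S$. The group
$Q \cap Q^\sigma$ consists of the elements of $Q$ for which the last row of $B$
is zero, so it contains no non-trivial normal subgroup of $G$. Thus $G$ is an
obstruction to pushing up $S$, and $f(r) \ge r$.
\end{ex}

\section{Pushing Up in Arbitrary Finite Groups}
\label{sec:general}

An arbitrary finite group gives rise to a system which need not be
$k$-connected for any bounded $k$. We deal with this by moving some of the
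groups $G_i$ into $H$. This is possible because Proposition \ref{p:main} puts
no restriction on the size of $H$. In this section \emph{bounded} means bounded
in terms of $n$.

Consider a system of bounded type. For a non-empty subset $J$ of $I$, the
groups $G_j$ with $j \in J$ form a system in
$\Gamma_J = \gen{H, G_j : j \in J}$. Let $R_J$ be its core. We call $J$
\emph{$k$-connected} if this system is $k$-connected. Proposition \ref{p:main}
and Lemma \ref{l:exit}, applied modulo $R_J$, give the following.
\begin{itemize}
\item[$(*)$] If $J$ is $k$-connected and $x \in S \setminus R_J$, then
$x^w \in S \setminus Q_j$ for some $j \in J$ and some $w \in \Gamma_J$ whose
length in $\Gamma_J$ is bounded in terms of $n$ and $k$.
\end{itemize}

\begin{lemma}
\label{l:source}
In a system of bounded type there is a non-empty subset $J$ of $I$ which is
$k$-connected for a bounded $k$, such that $S \cap L_i \le R_J$ for all
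$i \in I \setminus J$.
\end{lemma}

\begin{proof}
Suppose that $I$ is partitioned into $k$-connected subsets. To start with, take
the singletons and $k = 1$. For distinct parts $J$ and $J'$ draw an arrow
$J \to J'$ if $S \cap L_i \nleq R_{J'}$ for some $i \in J$. A part with no
incoming arrow is as required. If there is no such part, then there is a
directed cycle.

Let $J \to J'$ be an arrow, with $i$ as above, and let $x \in S \setminus Q_j$
for some $j \in J$. Starting from $x$ we derive in turn
\begin{itemize}
\item an element of $S \setminus Q_i$, as $J$ is $k$-connected;
\item an element of $S \setminus R_{J'}$, by Lemma \ref{l:local}(3);
\item an element of $S \setminus Q_{j'}$ for some $j' \in J'$, by $(*)$;
\item an element of $S \setminus Q_{j''}$ for any given $j'' \in J'$, as $J'$
is $k$-connected.
\end{itemize}
All of this takes place in $\Gamma_{J \cup J'}$. A $k_1$-derivation followed by
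a $k_2$-derivation is a $2k_1k_2$-derivation. Hence the union of the parts on a
directed cycle is $k'$-connected, where $k' \ge k$ is bounded in terms of $n$
and $k$. Merge these parts and repeat. There are fewer than $n$ mergers, so the
final value of $k$ is bounded.
\end{proof}

\begin{prop}
\label{p:general}
Consider a system of bounded type with core $R$. If some $x \in S \setminus R$
has at most $n$ conjugates in $S$, then some $L_i$ has bounded order.
\end{prop}

\begin{proof}
We use induction on $|I|$. Take $J$ as in Lemma \ref{l:source}, and put
$T = R_J$.

Suppose first that $x \notin T$, and take $w$ and $j$ as in $(*)$. By
\eqref{e:index} we have $\rk_S(x^w) \le \rk_S(x) + n|w|$. So $\eta_j(Q_j)$ is
bounded, by Lemma \ref{l:local}(1). Let $y$ be one of the $p'$-elements of
$L_j$ given by (S3); its order is at most $n$. By Lemma \ref{l:local}(2) and
coprime action, $\rk_{O_j}(y) = \rk_{Q_j}(y) \le \eta_j(Q_j)$. Thus $y$ has a
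bounded number of conjugates in $G_j$. The normal closure of $F_j$ in $G_j$ has
$p$-power index in $L_j$, so it equals $L_j$. By Dietzmann's Lemma, $|L_j|$ is
bounded.

Now suppose that $x \in T$. For $i \notin J$ we have
$[Q_i,L_i] \le Q_i \cap L_i \le T \cap Q_i$. So $T \cap Q_i$ is normalized by
$L_i$ and by $G_i \cap H$, and hence it is normal in $G_i$. Let $I'$ be the set
of $i \notin J$ with $T \nleq Q_i$, and put
$H' = \gen{H, G_i : i \notin I'}$. Then $T$ is normal in $H'$. Since
$R \le T$ and $x \in T \setminus R$, the group $T$ is not normal in $\Gamma$.
So $I'$ is not empty. The groups $H'$, $T$, and $G_i$, $L_i$ for $i \in I'$,
form a system of bounded type in $\Gamma$, with the same parameters and the
same core. The element $x$ has at most $n$ conjugates in $T$, and
$|I'| < |I|$. The result follows by induction.
\end{proof}

Let $P$ be a finite group with Sylow $p$-subgroup $S$. Following \cite{MSS}, we
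call $P$ \emph{$p$-irreducible} if $S \ne O_p(P)$ and $O^p(P) \le \gen{x^P}$
for all $x \in S \setminus O_p(P)$. We include the short proof of a standard
fact.

\begin{lemma}
\label{l:generate}
A finite group $G$ with Sylow $p$-subgroup $S$ is generated by $N_G(S)$ and its
$p$-irreducible subgroups containing $S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is not normal and that $G$ is not $p$-irreducible. Then
there is $x \in S \setminus O_p(G)$ such that $N = \gen{x^G}$ does not contain
$O^p(G)$. Both $NS$ and $N_G(S \cap N)$ are proper subgroups containing $S$,
and they generate $G$ by the Frattini argument. Now use induction on $|G|$.
\end{proof}

\begin{thm}
\label{t:general}
For each $n$ there is a number $g(n)$ with the following property. Let
$X_1, \dots, X_m$, where $m \le n$, be finite groups with a common Sylow
$p$-subgroup $S$, and suppose that $|X_l : O_p(X_l)| \le n$ for all $l$. Then
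one of the following holds.
\begin{enumerate}
\item $S$ has a characteristic subgroup which is normal in every $X_l$ and
contains every element of $S$ with at most $n$ conjugates in $S$. In particular
it contains $Z(S)$.
\item Some $X_l$ has a normal subgroup of order at most $g(n)$ which does not
normalize $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G_i$, for $i \in I$, be the $p$-irreducible subgroups containing $S$ of
the various $X_l$. Then $|I| \le n2^n$ and $|G_i : O_p(G_i)| \le n$. If $I$ is
empty, then $S$ is normal in every $X_l$ by Lemma \ref{l:generate}, and (1)
holds.

Otherwise let $\Gamma$ be the free product of $H = S \rtimes \Aut(S)$ and the
$G_i$, amalgamated over $S$, and put $L_i = O^p(G_i)$. This is a system of
bounded type with parameters $(n2^n,1)$. Indeed, (S1) and (S4) are clear. For
(S2) take the conjugates of $x$ under a transversal of $O_i$ in $G_i$. For (S3)
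take a $p'$-element from each coset of $O_i$ which contains one.

The core $R$ is characteristic in $S$ and normal in each $G_i$. By Lemma
\ref{l:generate} it is normal in each $X_l$. If $R$ does not satisfy (1), then
some $L_i \le X_l$ has bounded order, by Proposition \ref{p:general}. As $S$
normalizes $L_i$, this group has at most $n$ conjugates in $X_l$. So its normal
closure in $X_l$ has bounded order, by Dietzmann's Lemma. Finally, $L_i$ does
not normalize $S$, because $S$ is not normal in $G_i = L_iS$. Thus (2) holds.
\end{proof}

Our last example shows that (2) cannot be replaced by a bound on the number of
all non-central chief factors, even when $m = 1$.

\begin{ex}
\label{ex:product}
Let $V$ be the natural module for $\SL_2(p)$, and let $W$ be a direct sum of
any number of copies of $V$. Put
\[ G = (V \rtimes \SL_2(p)) \times (W \rtimes \SL_2(p)), \]
and let $S = S_1 \times S_2$ be a Sylow $p$-subgroup. Suppose that $R$ is
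characteristic in $S$ and normal in $G$, so that $R \le V \times W$. The
unitriangular group $S_1$ of order $p^3$ has an automorphism which moves $V$.
Hence the projection of $R$ to $V$ is a proper submodule, and so $R \le W$.

If $R \ne 1$, then $R$ is not contained in $[W,S_2] = \Phi(S_2)$. So there is a
homomorphism $\varphi : S_2 \to Z(S_1)$ which is non-trivial on $R$. The
automorphism $(s_1,s_2) \mapsto (s_1\varphi(s_2),s_2)$ of $S$ then moves $R$, a
contradiction. Thus $G$ is an obstruction to pushing up $S$, although
$G/O_p(G) \cong \SL_2(p) \times \SL_2(p)$ is fixed and $W$ is arbitrarily
large.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Asch}
M.~Aschbacher, \emph{A factorization theorem for $2$-constrained groups},
Proc. London Math. Soc. (3) \textbf{43} (1981), 450--477.

\bibitem{AS}
M.~Aschbacher and S.~D. Smith, \emph{The classification of quasithin groups, I},
Math. Surveys Monogr. 111, Amer. Math. Soc., 2004.

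\bibitem{Baumann}
B.~Baumann, \emph{\"Uber endliche Gruppen mit einer zu $L_2(2^n)$ isomorphen
Faktorgruppe}, Proc. Amer. Math. Soc. \textbf{74} (1979), 215--222.

\bibitem{BHS}
D.~Bundy, N.~Hebbinghaus and B.~Stellmacher, \emph{The local $C(G,T)$ theorem},
J. Algebra \textbf{300} (2006), 741--789.

\bibitem{Campbell}
N.~R. Campbell, \emph{Pushing up in finite groups}, Ph.D. thesis,
California Institute of Technology, 1979.

\bibitem{GN}
G.~Glauberman and R.~Niles, \emph{A pair of characteristic subgroups for
pushing-up in finite groups}, Proc. London Math. Soc. (3) \textbf{46} (1983),
411--453.

\bibitem{Gold}
D.~M. Goldschmidt, \emph{Automorphisms of trivalent graphs},
Ann. of Math. (2) \textbf{111} (1980), 377--406.

\bibitem{GM}
R.~M. Guralnick and G.~Malle, \emph{Classification of 2F-modules, I},
J. Algebra \textbf{257} (2002), 348--372.

\bibitem{GR}
R.~M. Guralnick and G.~R\"ohrle, \emph{Weakly closed unipotent subgroups in
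Chevalley groups}, J. Algebra \textbf{300} (2006), 729--740.

\bibitem{Henke}
E.~Henke, \emph{Minimal fusion systems with a unique maximal parabolic},
arXiv:1007.2159.

\bibitem{Isaacs}
I.~M. Isaacs, \emph{Subgroups generated by small classes in finite groups},
Proc. Amer. Math. Soc. \textbf{136} (2008), 2299--2301.

\bibitem{KL}
P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite
classical groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge Univ.
Press, 1990.

\bibitem{KS}
H.~Kurzweil and B.~Stellmacher, \emph{The theory of finite groups: an
introduction}, Springer, 2004.

\bibitem{LL}
R.~Lawther and M.~W. Liebeck, \emph{On the diameter of a Cayley graph of a
simple group of Lie type based on a conjugacy class}, J. Combin. Theory Ser. A
\textbf{83} (1998), 118--137.

\bibitem{Meier}
U.~Meierfrankenfeld, \emph{Pushing up $\mathrm{Sp}(4,q)$},
J. Algebra \textbf{112} (1988), 467--477.

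\bibitem{MS}
U.~Meierfrankenfeld and B.~Stellmacher, \emph{Pushing up weak BN-pairs of rank
two}, Comm. Algebra \textbf{21} (1993), 825--934.

\bibitem{MSS}
U.~Meierfrankenfeld, B.~Stellmacher and G.~Stroth, \emph{The local structure
theorem for finite groups with a large $p$-subgroup}, Mem. Amer. Math. Soc.
\textbf{242} (2016), no.~1147.

\bibitem{Neumann}
P.~M. Neumann, \emph{The structure of finitary permutation groups},
Arch. Math. \textbf{27} (1976), 3--17.

\bibitem{Niles}
R.~Niles, \emph{Pushing-up in finite groups}, J. Algebra \textbf{57} (1979),
26--63.

\bibitem{Parm}
G.~Parmeggiani, \emph{Pushing up point stabilizers, I},
J. Algebra \textbf{319} (2008), 3854--3884.

\bibitem{Steinberg}
R.~Steinberg, \emph{Generators for simple groups},
Canad. J. Math. \textbf{14} (1962), 277--283.

\bibitem{Stellmacher}
B.~Stellmacher, \emph{Pushing up}, Arch. Math. \textbf{46} (1986), 8--17.

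\end{thebibliography}

\end{document}
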